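\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}

\newcommand{\ints}{\mathbb Z}
\newcommand{\naturals}{\mathbb N}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfc}{\mathbf c}
\newcommand{\bfy}{\mathbf y}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\calA}{\mathcal A}
\newcommand{\calU}{\mathcal U}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\rH}{\widetilde H}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\supp}{supp}
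\DeclareMathOperator{\charact}{char}

\title{Betti tables of $p$-Borel-fixed ideals\\
with one or two Borel generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we show that two Borel generators suffice to make a
$p$-Borel-fixed ideal homologically as complicated as an arbitrary monomial
ideal, and that one does not. Given a monomial ideal $I$ over $\ints$ and a
prime $p$, we construct a $p$-Borel-fixed ideal with two Borel generators of
equal degree whose multigraded Betti table contains that of $I$, up to a
homological shift, over all fields simultaneously. This sharpens a theorem of
Caviglia and Kummini. For principal $p$-Borel ideals, on the other hand, we
prove Pardue's conjecture that the Betti numbers are independent of the field,
and we give a combinatorial formula for them.
\end{abstract}

\maketitle

\section{Introduction}

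Let $S=\ints[x_1,\dots,x_n]$ and let $p$ be a prime number. A monomial
$S$-ideal is \emph{$p$-Borel-fixed} if its extension to an infinite field of
characteristic $p$ is stable under the invertible upper triangular matrices.
Write $\langle u_1,\dots,u_r\rangle$ for the smallest such ideal containing the
monomials $u_1,\dots,u_r$, which we call its \emph{Borel generators}. The ideal
is \emph{principal} if $r=1$. For a monomial ideal $I$ and a field $\ell$, let
$\beta^\ell_{i,\bfa}(I)$ denote the multigraded Betti numbers of
$I(S\otimes_\ints\ell)$.

In characteristic zero, Borel-fixed ideals are resolved by the
Eliahou--Kervaire complex \cite{EK}, and their Betti numbers are the same over
every field. K.~Pardue \cite[Conjecture~V.4]{Pa} conjectured that the graded
Betti numbers of $p$-Borel-fixed ideals are also independent of the field.
G.~Caviglia and M.~Kummini \cite{CK} disproved this by showing that the
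multigraded Betti table of any monomial ideal $I$ occurs within that of a
$p$-Borel-fixed ideal. In their construction each minimal generator of $I$
yields a separate Borel generator. This leaves open how much of the pathology
survives when the number of Borel generators is bounded.

We answer this question. In Theorem~\ref{thm:main} we construct, for every $I$
and $p$, two monomials $u,v$ of the same degree, an integer $s$ and an
injection $\psi$ of multidegrees such that
\[
\beta^\ell_{i+s,\psi(\bfa)}(\langle u,v\rangle)=\beta^\ell_{i,\bfa}(I)
\]
for all $i$, all fields $\ell$, and all $\bfa$ in a box supporting the Betti
table of $I$. The number two is optimal: Theorem~\ref{thm:principal} shows that
Pardue's conjecture, even in multigraded form, holds for every principal
$p$-Borel ideal. Unlike the construction of \cite{CK}, ours adds variables and
shifts the homological degree. Proposition~\ref{prop:necessary} shows that
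neither can be avoided with two Borel generators. We have not tried to minimize
the shift or the number of variables.

Principal ideals have been at the centre of the subject since \cite{Pa}.
Their regularity was determined by A.~Aramova and J.~Herzog \cite{AH} together
with Herzog and D.~Popescu \cite{HP}. Independence of their Betti numbers from
the field was known for the ideals $\langle x_n^\mu\rangle$ \cite{AH}, and for
$\langle x_{n-1}^\gamma x_n^\alpha\rangle$ when $\gamma$ and $\alpha$ add
without carries in base $p$ \cite{Po}. It was also known for the class called
\emph{special} in \cite{Si}, which was treated by V.~Ene, G.~Pfister and Popescu
\cite{EPP}, by M.~J\"ollenbeck and V.~Welker \cite{JW}, and by
A.~Sinefakopoulos \cite{Si}. To our knowledge the general principal case was
open.

Both of our theorems come from viewing membership in a principal ideal as a
bin packing problem. The greedy argument that we use for it is a variant of
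the standard one for divisible item sizes; see \cite{CGJ}. The idea of keeping
conditions apart by widely separated powers of $p$ comes from \cite{CK}. For
principal ideals we verify R.~Woodroofe's simplicial vertex condition \cite{Wo}
by an uncrossing argument modelled on circuit elimination in matroids.

\section{Preliminaries}

Write $[n]=\{1,\dots,n\}$. We identify a subset of $[n]$ with its indicator
vector. For a monomial ideal $J$ and $\bfb\in\naturals^n$, the \emph{upper
Koszul complex} is
$K^\bfb(J)=\{F\subseteq\supp\bfb : x^{\bfb-F}\in J\}$. Computing Tor with the
Koszul complex, as in \cite[Theorem~1.34]{MS}, gives
\begin{equation}\label{eq:koszul}
\tor^S_i(J,\ints)_\bfb\simeq\rH_{i-1}(K^\bfb(J)),\qquad
\beta^\ell_{i,\bfb}(J)=\dim_\ell\rH_{i-1}(K^\bfb(J);\ell).
\end{equation}
Homology has integer coefficients unless stated otherwise. By the universal
coefficient theorem, the groups on the left determine the Betti numbers over
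every field. Note also that $K^\bfb(J+J')=K^\bfb(J)\cup K^\bfb(J')$.

\subsection*{Borel-fixed ideals}
Put $\frakm_e^{[q]}=(x_1^q,\dots,x_e^q)$. Pardue \cite{Pa} (see also
\cite[Section~3]{Si}) showed that if $\mu_e=\sum_j\mu_{ej}p^j$ is the expansion
of $\mu_e$ in base $p$, then
\begin{equation}\label{eq:pardue}
\langle x_1^{\mu_1}\cdots x_n^{\mu_n}\rangle
=\prod_{e,j}\bigl(\frakm_e^{[p^j]}\bigr)^{\mu_{ej}}.
\end{equation}

\begin{notation}
A \emph{Frobenius product} is a finite product $J$ of ideals $\frakm_e^{[q]}$,
each $q$ being a power of $p$ (possibly $1$). We regard a factor
$\frakm_e^{[q]}$ as an \emph{item} of \emph{size} $q$ and \emph{deadline} $e$.
Then $x^\bfy\in J$ if and only if the items can be packed into bins of
capacities $y_1,\dots,y_n$, each item going to a bin whose index is at most its
deadline.

A \emph{staircase} is a sequence $\lambda_1\le\dots\le\lambda_n$ in
$\{1,p,p^2,\dots\}\cup\{\infty\}$. It \emph{counts} an item of size $q$ and
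deadline $e$ if $q\ge\lambda_e$. Write
$\lfloor y\rfloor_\nu=\nu\lfloor y/\nu\rfloor$ and $\lfloor y\rfloor_\infty=0$,
and set
\[
\sigma_\lambda(\bfy)=\sum_i\lfloor y_i\rfloor_{\lambda_i}
-(\text{total size of the items counted by }\lambda).
\]
\end{notation}

\begin{lemma}\label{lem:packing}
Let $J$ be a Frobenius product and $\bfy\in\naturals^n$. Then $x^\bfy\in J$ if
and only if $\sigma_\lambda(\bfy)\ge0$ for all staircases $\lambda$.
\end{lemma}

\begin{proof}
In a packing, a counted item lying in bin $i$ has size divisible by
$\lambda_i$. The counted items in that bin therefore have total size at most
$\lfloor y_i\rfloor_{\lambda_i}$. This proves necessity.

For sufficiency we induct on the number of items. Take an item of the largest
size $q$, with deadline $e$. The staircase equal to $q$ on $[e]$ and to $\infty$
afterwards shows that $y_k\ge q$ for some $k\le e$. Put the item in the last
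such bin $k$. Let $\sigma'_\lambda$ be the value of $\sigma_\lambda$ for the
remaining items and capacities. We must show that $\sigma'_\lambda\ge0$.

Replacing the entries larger than $q$ by $\infty$ does not increase
$\sigma'_\lambda$, so assume that all finite entries are at most $q$. If
$\lambda_e$ is finite or $\lambda_k=\infty$, then
$\sigma'_\lambda=\sigma_\lambda(\bfy)$. Otherwise
$\sigma'_\lambda=\sigma_\lambda(\bfy)-q$. In this case obtain $\lambda'$ from
$\lambda$ by changing the infinite entries in positions $i\le e$ to $q$. These
positions come after $k$, so $y_i<q$ there. Moreover $\lambda'$ counts the
chosen item, while $\lambda$ does not. Hence
$0\le\sigma_{\lambda'}(\bfy)\le\sigma_\lambda(\bfy)-q=\sigma'_\lambda$.
\end{proof}

\subsection*{Threshold constraints}
Let $V$ be a finite ordered set, divided into consecutive intervals
$V_1<\dots<V_e$ called \emph{blocks}. Put $V_{\le h}=V_1\cup\dots\cup V_h$.

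\begin{definition}
A \emph{constraint} is a triple $(h,w,t)$, where $1\le h\le e$, the function
$w\colon V_{\le h}\to\{1,p,p^2,\dots\}$ is nondecreasing, and $t$ is an integer
with $0\le t\le w(V_{\le h})$. Here $w(F)=\sum_{i\in F}w(i)$. A set
$F\subseteq V$ \emph{satisfies} the constraint if $w(F\cap V_{\le h})\le t$.
\end{definition}

Adjoin two elements $o<o'$ in front of $V$. Let $\mathbb S^0$ be the complex
consisting of these two points, and put $M=|V|+2$. The next lemma imposes any
number of constraints by means of a single Frobenius product.

\begin{lemma}\label{lem:threshold}
Let $\Sigma$ be the complex of subsets of $V$ satisfying a given finite list of
constraints. There is a power $Q\ge M$ of $p$ with the following property. For
any positive multiples $B_1,\dots,B_e$ of $Q$, there is a Frobenius product $A$
in the variables indexed by $\{o,o'\}\cup V$, generated in degree
$2Q+\sum_h B_h-M$, such that
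\[
K^\bfb(A)=\mathbb S^0*\Sigma|_{V\cap\supp\bfb}
\]
whenever $b_o=b_{o'}=Q$, all $b_i$ are multiples of $Q$, and
$\sum_{i\in V_h}b_i=B_h$ for every $h$.
\end{lemma}

\begin{proof}
Number the constraints $(h_k,w_k,t_k)$, $1\le k\le c$, so that
$h_1\le\dots\le h_c$. After adding a vacuous constraint we may assume $h_c=e$.
Put $h_0=0$. Starting from $L_c=1$, choose powers of $p$ with
\[
U_k>ML_k,\qquad L_{k-1}\ge U_k\max w_k,\qquad Q\ge ML_0 .
\]
We list the items of $A$ in stages. Stage $0$ consists of one item of size $Q$
and of items of size $L_0$ with total size $Q-ML_0$, all with deadline $o'$.
For stage $k\ge1$, abbreviate $H=L_{k-1}$, $L=L_k$, $U=U_k$, $w=w_k$, $t=t_k$
and $W=V_{\le h_k}$. This stage consists of:
\begin{itemize}
\item[(a)] for $h_{k-1}<h\le h_k$, items of size $H$ and deadline $\max V_h$,
with total size $B_h$;
\item[(b)] for each $i\in W$, items of size $w(i)U$ and deadline $i$, with total
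size $H-w(i)U$;
\item[(c)] items of size $L$ and deadline $o'$, with total size
$(M-|W|)H+(w(W)-t)U-ML$;
\item[(d)] items of size $L$ and deadline $\max W$, with total size $tU$.
\end{itemize}
Each total is a nonnegative multiple of the relevant size, and (b)--(d) add up
to $MH-ML$. So stages $0,\dots,k$ have total size
$2Q+\sum_{h\le h_k}B_h-ML_k$. This gives the degree of $A$.

The set $\{o,o'\}$ is not a face of $K^\bfb(A)$, since the item of size $Q$
would fit nowhere. Suppose that $F\subseteq V\cap\supp\bfb$ violates the $k$th
constraint. Let $\lambda$ equal $L$ on $\{o,o'\}$, equal $wU$ on $W$, and be
infinite elsewhere. It counts all items of the earlier stages, as well as
(a)--(c) of stage $k$. Therefore
\[
\sigma_\lambda(\bfb-F)\le ML+tU-w(F\cap W)U\le ML-U<0,
\]
and $F$ is not a face.

Conversely, let $F\in\Sigma$ be contained in $\supp\bfb$, and let
$o^*\in\{o,o'\}$. Every deadline allows the bin $o^*$. Call $b_i$ minus the load
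of bin $i$ its \emph{room}. We claim that stages $0,\dots,k$ can be packed into
the bins $\{o,o'\}\cup V_{\le h_k}$ so that the room is
\[
L_k\ \text{ for } i\in F\cap V_{\le h_k},\qquad
(M-|F\cap V_{\le h_k}|)L_k\ \text{ for } o^*,\qquad
0\ \text{ for the others}.
\]
For $k=0$, put the item of size $Q$ in the bin other than $o^*$, and the rest
in $o^*$. At stage $k$, use (a) to fill the new bins, leaving room $H$ in those
belonging to $F$, and put the leftover items in $o^*$. Its room becomes
$(M-|F\cap W|)H$. Put the items (b) associated with $i$ in bin $i$ if $i\in F$,
and in $o^*$ otherwise. Put (c) in $o^*$. Now bin $i\in F\cap W$ has room
$w(i)U$, and $o^*$ has room
\[
(t-w(F\cap W))U+ML\ge ML.
\]
The items (d) are exactly what is needed to reduce these rooms to the claimed
values. For $k=c$, every bin in $F\cup\{o^*\}$ has room at least $1$. Hence
$F\cup\{o^*\}\in K^\bfb(A)$.
\end{proof}

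\subsection*{Cycles on a grid}
Give $\Gamma=\{0,1,2\}^d$ the product order. We write a point as a pair
$(D,E)$, where $D$ is the set of coordinates equal to $0$ and $E$ is the set of
those equal to $2$. Put
\[
T=\{(D,E): |D|\le1,\ |E|\ge3\}.
\]
Let $\calZ$ be the group of functions $\Gamma\to\ints$ whose sum along every
line parallel to a coordinate axis is zero.

\begin{lemma}\label{lem:grid}
Let $G$ be a finitely generated abelian group. For all sufficiently large $d$
there is a set $C\subseteq\Gamma\setminus T$ such that $C\cup T$ is closed
upwards and the restriction map $\calZ\to\ints^C$ is injective with
cokernel $G$.
\end{lemma}

\begin{proof}
We first find a family $\calU'$ of $3$-subsets of $[d]$, none contained in
$[4]$, such that the map
\begin{equation}\label{eq:incidence}
\ints^{[d]\setminus[4]}\longrightarrow\ints^{\calU'},\qquad
(c_i)\longmapsto\Bigl(\sum_{i\in U\setminus[4]}c_i\Bigr)_{U\in\calU'}
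\end{equation}
is injective with cokernel $G$. Using disjoint sets of indices larger than $4$,
it suffices to treat cyclic groups. For the zero group, take one index $i$ and
the set $\{1,2,i\}$. This also allows us to increase $d$ at will. For $\ints$,
take one index $i$ and the sets $\{1,2,i\}$, $\{1,3,i\}$. For $\ints/e$ with
$e\ge2$, take $2e+2$ indices $a,i_0,\dots,i_e,i'_1,\dots,i'_e$ and the $2e+2$
sets
\[
\{1,2,i_0\},\quad\{1,2,i_e\},\quad\{a,i_{j-1},i'_j\},\quad\{1,i'_j,i_j\}
\qquad(1\le j\le e).
\]
The transpose of the resulting square matrix presents the group with relations
$i_0=i_e=0$ and $i_j=-i'_j=i_{j-1}+a$, which is $\ints/e$. A square matrix and
its transpose have the same Smith normal form, so this case is done too.

Let $\calU$ consist of $\calU'$ and the four $3$-subsets of $[4]$. For
$|E|\le d-2$, let $D(E)$ be the set of the two least elements of
$[d]\setminus E$. Define $C$ to be the union of
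\begin{align*}
C_1&=\{(\emptyset,E):|E|\le2\},&
C_2&=\{(\{\min U\},U\setminus\{\min U\}):U\in\calU\},\\
C_3&=\{(\{1,2\},\{3,4\})\},&
C_4&=\{(D(E),E):3\le|E|\le d-2\}.
\end{align*}
These sets are disjoint from each other and from $T$. Deleting an element of
$D$ takes $C_2$ to $C_1$, $C_3$ to $C_2$, and $C_4\cup T$ to $T$. Adding to $E$
an element outside $D\cup E$ takes $C_1$ to $C_1\cup T$, $C_2\cup T$ to $T$, and
$C_3\cup C_4$ to $C_4$. Thus $C\cup T$ is closed upwards.

For $z\in\calZ$, put $\varphi(E)=(-1)^{|E|}z(\emptyset,E)$. The map
$z\mapsto\varphi$ identifies $\calZ$ with the group of all integer functions on
the subsets of $[d]$, and
\[
z(D,E)=\pm\sum_{D'\subseteq D}(-1)^{|D'|}\varphi(E\cup D').
\]
There is one point of $C_1\cup C_4$ for each $E$ with $|E|\le d-2$. The value
of $z$ at that point is $\pm\varphi(E)$ plus a combination of values of
$\varphi$ on larger sets. Hence $\calZ\to\ints^{C_1\cup C_4}$ is surjective, and
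an element of its kernel $\calZ_0$ is determined by its values on the $d+1$ sets
of size at least $d-1$. For integers $c_0,\dots,c_d$, the function
\[
\varphi(E)=0\quad(|E|\le2),\qquad
\varphi(E)=c_0+\sum_{i\in E}c_i\quad(|E|\ge3)
\]
lies in $\calZ_0$. Such functions take arbitrary values on those $d+1$ sets, so
they make up all of $\calZ_0$.

By the snake lemma, $\calZ\to\ints^C$ has the same kernel and cokernel as
$\calZ_0\to\ints^{C_2\cup C_3}$. After sign changes and row operations, the
coordinates of the latter map are $\varphi(U)$ for $U\in\calU$, together with
$\varphi([4])$. The five of them indexed by subsets of $[4]$ form a
$\ints$-basis of the linear forms in $c_0,\dots,c_4$. Eliminating these leaves
the map~\eqref{eq:incidence}.
\end{proof}

\section{Construction}

We now build an ideal with two Borel generators whose Tor groups are prescribed
in finitely many multidegrees.

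\begin{construction}\label{con:main}
Input: finitely generated abelian groups $G_{k,j}$ for $1\le k\le m$ and
$0\le j\le g$.
\begin{enumerate}
\item Choose $d\ge5$ large enough that Lemma~\ref{lem:grid} gives a set
$C_{k,j}\subseteq\Gamma$ for each $G_{k,j}$.

\item Let $V$ be the ordered set with blocks
$Y_g<\dots<Y_0<Z<Z'<X_1<\dots<X_d$, where
\begin{gather*}
Y_g=\{y_g<y''_g\},\qquad Y_j=\{y_j<y'_j<y''_j\}\quad(j<g),\\
Z=\{z_0<\dots<z_m\},\qquad Z'=\{z'_0<\dots<z'_m\},\qquad
X_r=\{0_r<1_r<2_r\}.
\end{gather*}
Identify a point of $\Gamma$ with a set having one element in each $X_r$. Let
$V^k$ be obtained from $V$ by retaining only $z_0,z_k,z'_0,z'_{m+1-k}$ from
$Z\cup Z'$. Put
\[
\tau_{k,j}=\{y''_j,y'_{j-1},\dots,y'_0,z_k,z'_{m+1-k}\}.
\]

\item\label{step:constraints} Fix a power $R>2|V|$ of $p$ and take the following
constraints.
\begin{itemize}
\item[(a)] For each block: weight $R$ on the block, weight $1$ before it, and
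$t=2R-1$.
\item[(b)] For each $j$: weight $R$ on $y''_j$, weight $1$ before it, and $t=R$.
\item[(c)] For each $k,j$ and each $f\in C_{k,j}\cup T$, with
$\eta=\tau_{k,j}\cup f$: the weight $w(i)=R^{|\{a\in\eta\,:\,a\le i\}|}$ on all
of $V$, and $t=w(\eta)-1$.
\end{itemize}

\item Take $Q$ from Lemma~\ref{lem:threshold} for these constraints. Let
$\bfb^k$ have entry $p^2Q$ at each $0_r$, entry $pQ$ at each $1_r$, entry $Q$ at
the other elements of $\{o,o'\}\cup V^k$, and entry $0$ elsewhere. Its block
sums do not depend on $k$. Let $A$ be the ideal that the lemma provides for
these sums. With $\frakm$ the ideal of all the variables indexed by
$\{o,o'\}\cup V$, put
\[
B=\bigl(\frakm^{[p^2Q]}\bigr)^{d-1}\bigl(\frakm^{[pQ]}\bigr)^{p+3}\frakm^\kappa,
\qquad \kappa=|\bfb^k|-M-(dp+3)pQ .
\]
Since $d\ge3$ and $Q\ge M$, we have $\kappa\ge0$. Both $A$ and $B$ are generated
in degree $|\bfb^k|-M$.

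\item For each item of $A$ or of $B$, with size $q$ and deadline $e$, insert a
new variable $\xi$ after $x_e$ and before the next old variable. Let $u$ be the
product of the powers $\xi^q$ over the items of $A$, and let $v$ be the
corresponding product for $B$. Extend each $\bfb^k$ by zeros.
\end{enumerate}
Output: the polynomial ring $S'$ over $\ints$ on the old and new variables, the
ideal $J=\langle u,v\rangle$, the distinct multidegrees $\bfb^1,\dots,\bfb^m$,
and the integer $s=d+3$.
\end{construction}

For a nonzero monomial $S$-ideal $I$, let $\calA$ be the set of all $\bfa$ such
that $x^\bfa$ divides the least common multiple of the minimal generators of
$I$. By the Taylor resolution, the Betti numbers of $I$ vanish outside $\calA$.

\begin{theorem}\label{thm:main}
In Construction~\ref{con:main}, we have $\deg u=\deg v$ and
\[
\tor^{S'}_{j+s}(J,\ints)_{\bfb^k}\simeq
\begin{cases}G_{k,j},&\text{if }0\le j\le g,\\ 0,&\text{otherwise.}\end{cases}
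\]
Consequently, for every nonzero monomial $S$-ideal $I$ and every prime $p$,
there are a $p$-Borel-fixed ideal $J=\langle u,v\rangle$ generated in a single
degree, an integer $s$, and an injection $\psi$ from $\calA$ to the multidegrees
of $S'$, such that
\[
\beta^\ell_{i+s,\psi(\bfa)}(J)=\beta^\ell_{i,\bfa}(I)
\qquad\text{for all fields $\ell$, all $i\in\ints$ and all $\bfa\in\calA$.}
\]
\end{theorem}

We begin by identifying the upper Koszul complexes of $A$ and $B$. Let $P$ be
the join of the discrete sets $X_1,\dots,X_d$. Its facets are the points of
$\Gamma$, and its only nonzero reduced homology group is
$\rH_{d-1}(P)=\calZ$. Let $Y$ be the complex of those subsets of $\bigcup_jY_j$
that have at most one element in each block and in which no $y''_j$ is preceded
by another element. Let $Y^k$ be the join of $Y$ with the two-point complexes
$\{z_0,z_k\}$ and $\{z'_0,z'_{m+1-k}\}$. Each $\tau_{k,j}$ is a facet of $Y^k$
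of dimension $j+2$. Finally, put $O=\{0_r,1_r:1\le r\le d\}$.

\begin{lemma}\label{lem:complexes}
Fix $k$ and write $\bfb=\bfb^k$.
\begin{enumerate}
\item $K^\bfb(A)=\mathbb S^0*\Sigma^k$, where $\Sigma^k$ is obtained from
$Y^k*P$ by removing the facets $\tau_{k,j}\cup f$ with $0\le j\le g$ and
$f\in C_{k,j}\cup T$.
\item $K^\bfb(B)$ consists of the subsets of $\supp\bfb$ that contain at most
one of the $0_r$ and at most $d-3$ elements of $O$.
\item The complex $P'=P\cap K^\bfb(B)$ is acyclic, and a point of $\Gamma$
belongs to $P'$ if and only if it lies in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We apply Lemma~\ref{lem:threshold}. The constraints (a) and (b) of
Step~\eqref{step:constraints} say that a set has at most one element in each
block and that no $y''_j$ in it is preceded by another element. On $V^k$ they
therefore cut out $Y^k*P$.

Let $F\in Y^k*P$, and consider the constraint (c) attached to
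$\eta=\tau_{l,j}\cup f$. The set $\eta$ has one element in each block from $Y_j$
onwards. In the $\iota$th of these blocks, an element has weight $R^\iota$ if it
is at least the element of $\eta$ in that block, and weight $R^{\iota-1}$
otherwise. The blocks before $Y_j$ contribute less than $R-1$ to $w(F)$. Hence
$F$ violates the constraint if and only if, in every block from $Y_j$ onwards,
it has an element at least as large as that of $\eta$. In $Z$ and $Z'$ this
forces $k\ge l$ and $m+1-k\ge m+1-l$, so $l=k$. By the definition of $Y$, the
violating sets are then exactly the sets $\tau_{k,j}\cup f'$ with $f'\ge f$.
Since $C_{k,j}\cup T$ is closed upwards, (i) follows.

(ii) All items of $B$ may use every bin. Packing them in decreasing order of
size, we see that $x^\bfy\in B$ if and only if
\[
\sum_i\lfloor y_i\rfloor_{p^2Q}\ge(d-1)p^2Q,\qquad
\sum_i\lfloor y_i\rfloor_{pQ}\ge(dp+3)pQ,\qquad
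|\bfy|\ge|\bfb|-M .
\]
For $\bfy=\bfb-F$, the first sum is $(d-|\{r:0_r\in F\}|)p^2Q$ and the second is
$(dp+d-|F\cap O|)pQ$. The third inequality always holds, since there are only
$M$ old variables.

(iii) The statement about $T$ is immediate from (ii). Filter the augmented
chain complex of $P'$ by $|F\cap O|$. Once $F\cap O$ is fixed, $F\setminus O$
ranges over all subsets of $\{2_r: X_r\cap F\cap O=\emptyset\}$, and this set is
nonempty. So the graded pieces are direct sums of augmented chain complexes of
nonempty simplices, and are acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The degrees of $u$ and $v$ are the generating degrees of $A$ and $B$, which are
equal. By \eqref{eq:pardue}, a monomial in the old variables lies in
$\langle u\rangle$ if and only if it lies in $A$, and likewise for
$\langle v\rangle$ and $B$. Fix $k$, and write $K_A=K^{\bfb^k}(A)$ and
$K_B=K^{\bfb^k}(B)$. Then $K^{\bfb^k}(J)=K_A\cup K_B$.

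By Lemma~\ref{lem:complexes}, $K_B$ is a cone with apex $o$. Its intersection
with $\mathbb S^0*Y^k*P$ is $K'=\mathbb S^0*Y^k*P'$, which is also acyclic.
Since $K_A\subseteq\mathbb S^0*Y^k*P$, the pairs $(K_A\cup K_B,K_B)$ and
$(K_A\cup K',K')$ have the same relative chain complex. Therefore
\begin{equation}\label{eq:excision}
\rH_*(K_A\cup K_B)\simeq\rH_*(K_A\cup K')=\rH_*(\mathbb S^0*\Delta),
\end{equation}
where $\Delta=\Sigma^k\cup(Y^k*P')$. By Lemma~\ref{lem:complexes} again,
$\Delta$ is obtained from $Y^k*P$ by removing just the facets
$\tau_{k,j}\cup f$ with $0\le j\le g$ and $f\in C_{k,j}$.

The complex $Y$ is built from the two points $y_g,y''_g$ by performing the
following step for $j=g-1,\dots,0$: suspend, with poles $y_j,y'_j$, and add the
isolated point $y''_j$. So its reduced homology is $\ints$ in each degree
$j=0,\dots,g$ and zero otherwise. The generator in degree $j$ is the join of the
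cycles $y''_j-y_j$ and $y'_l-y_l$ for $l<j$. It follows that the only nonzero
reduced homology groups of $Y^k$ are $\rH_{j+2}(Y^k)\simeq\ints$ for
$0\le j\le g$, and that a generator has coefficient $\pm1$ on $\tau_{k,j}$.

Thus $\rH_*(Y^k*P)$ and $H_*(Y^k*P,\Delta)$ are concentrated in the degrees
$j+d+2$ with $0\le j\le g$. In such a degree the natural map between them is,
up to sign, the restriction map $\calZ\to\ints^{C_{k,j}}$. It is injective with
cokernel $G_{k,j}$. The long exact sequence of the pair gives
$\rH_{j+d+1}(\Delta)\simeq G_{k,j}$, and shows that $\Delta$ has no other
reduced homology. Now \eqref{eq:excision} and \eqref{eq:koszul} prove the first
assertion.

For the second, enumerate $\calA=\{\bfa^1,\dots,\bfa^m\}$. Take $g=n$,
$G_{k,j}=\tor^S_j(I,\ints)_{\bfa^k}$ and $\psi(\bfa^k)=\bfb^k$, and apply the
universal coefficient theorem.
\end{proof}

\begin{example}[Pardue's conjecture fails with two Borel generators]
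Let $e\ge2$, and take $m=1$, $g=0$ and $G_{1,0}=\ints/e$. Then
$\beta^\ell_{s,\bfb^1}(J)$ and $\beta^\ell_{s+1,\bfb^1}(J)$ equal $1$ if
$\charact\ell$ is a prime divisor of $e$, and equal $0$ otherwise. No
multigraded Betti number over $\ell$ is smaller than its value over
$\mathbb Q$. So the $\naturals$-graded Betti table of $J$ depends on the field
as well. There is no restriction relating $e$ to $p$.
\end{example}

\section{Principal ideals}

Let $J$ be a monomial ideal and let $x^\bfb\in J$. List the parts
$N_1,\dots,N_r$ of a set partition of $\supp\bfb$ in increasing order of their
least elements, and put $N_k^\circ=N_k\setminus\{\min N_k\}$. Call the partition
\emph{admissible} if, for every $k$ and every $N\subseteq N_k$,
\[
x^{\bfb-N_1^\circ-\dots-N_{k-1}^\circ-N}\in J
\quad\text{if and only if}\quad N\ne N_k .
\]

\begin{theorem}\label{thm:principal}
Let $J$ be a principal $p$-Borel ideal or, more generally, a Frobenius product.
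Then the groups $\tor_i^S(J,\ints)$ are free, so the multigraded Betti numbers
of $J$ do not depend on the field. If $x^\bfb\in J$, then $K^\bfb(J)$ is
shellable, and $\beta^\ell_{i,\bfb}(J)$ is the number of admissible partitions
of $\supp\bfb$ into $|\supp\bfb|-i$ parts.
\end{theorem}

Here shellability is meant in the nonpure sense. If $x^\bfb\notin J$, then of
course all Betti numbers in degree $\bfb$ vanish. The theorem covers products
and powers of principal ideals as well.

For $x^\bfc\in J$ and $W\subseteq\supp\bfc$, put
$K(\bfc,W)=\{F\subseteq W:x^{\bfc-F}\in J\}$. This class of complexes contains
the $K^\bfb(J)$ and is closed under restrictions and links. The proof rests on
the following elimination property.

\begin{lemma}\label{lem:elimination}
Let $J$ be a Frobenius product and let $a=\min W$. If $N_1$ and $N_2$ are
distinct minimal nonfaces of $K(\bfc,W)$ that contain $a$, then
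$(N_1\cup N_2)\setminus\{a\}$ is a nonface.
\end{lemma}

\begin{proof}
Write $\sigma_\lambda(\bfy)=\sum_i s_i(\lambda_i,y_i)$, where $s_i(\nu,y)$ is
$\lfloor y\rfloor_\nu$ minus the total size of the items with deadline $i$ and
size at least $\nu$. For finite $\nu$ this is a multiple of $\nu$, and
$s_i(\infty,y)=0$.

For finite $\nu$, let $\rho(\nu)$ be the minimum of
$\sum_{i<a}s_i(\lambda_i,c_i)$ over all
$\lambda_1\le\dots\le\lambda_{a-1}\le\nu$. (It is $0$ if $a=1$.) For a staircase
$\lambda=(\lambda_a,\dots,\lambda_n)$ with $\lambda_a$ finite, and for
$F\subseteq W$, define
\[
\delta_\lambda(F)=\lfloor\rho(\lambda_a)\rfloor_{\lambda_a}
+\sum_{i\ge a}s_i\bigl(\lambda_i,(\bfc-F)_i\bigr).
\]
Every term is a multiple of $\lambda_a$. In particular, rounding
$\rho(\lambda_a)$ down has not affected whether the total is negative.
Staircases with $\lambda_a=\infty$ impose no condition on $F$, because
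$x^\bfc\in J$. So Lemma~\ref{lem:packing} shows that $F$ is a face if and only
if $\delta_\lambda(F)\ge0$ for all $\lambda$ as above. With the convention that
$\infty$ divides no positive integer, we also have
\begin{equation}\label{eq:weights}
\delta_\lambda(F)=\delta_\lambda(\emptyset)
-\sum_{i\in F,\ \lambda_i\mid c_i}\lambda_i .
\end{equation}

Choose $\lambda$ and $\mu$ with $\delta_\lambda(N_1)<0$ and
$\delta_\mu(N_2)<0$. By divisibility, $\delta_\lambda(N_1)\le-\lambda_a$ and
$\delta_\mu(N_2)\le-\mu_a$. By minimality and \eqref{eq:weights},
$\lambda_i\mid c_i$ for all $i\in N_1$, and $\mu_i\mid c_i$ for all $i\in N_2$.

Suppose that $\lambda_i\mid c_i$ for some $i\in N_2\setminus N_1$. Since
$\lambda_i\ge\lambda_a$, equation~\eqref{eq:weights} shows that
$(N_1\setminus\{a\})\cup\{i\}$ is a nonface, and we are done. The same argument
applies with $N_1$ and $N_2$ interchanged. We may therefore assume that
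\[
\mu_i<\lambda_i\quad(i\in N_2\setminus N_1),\qquad
\lambda_i<\mu_i\quad(i\in N_1\setminus N_2).
\]
Let $\lambda\wedge\mu$ and $\lambda\vee\mu$ be the entrywise minimum and
maximum; both are staircases. Comparing the terms one index at a time gives
\[
\delta_{\lambda\wedge\mu}(N_1\cup N_2)+\delta_{\lambda\vee\mu}(N_1\cap N_2)
=\delta_\lambda(N_1)+\delta_\mu(N_2)\le-\lambda_a-\mu_a .
\]
The second term on the left is nonnegative, since $N_1\cap N_2$ is a face. Hence
\[
\delta_{\lambda\wedge\mu}\bigl((N_1\cup N_2)\setminus\{a\}\bigr)
\le-\lambda_a-\mu_a+\min(\lambda_a,\mu_a)<0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:principal}]
Let $K=K(\bfc,W)$ with $W\ne\emptyset$, and let $a=\min W$. The faces $F$ with
$F\cup\{a\}\in K$ span an acyclic subcomplex of the augmented chain complex of
$K$. The quotient has as a basis the faces $F$ with $F\cup\{a\}\notin K$. For
such an $F$, every minimal nonface in $F\cup\{a\}$ contains $a$. By
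Lemma~\ref{lem:elimination} there is exactly one such nonface; call it $N$, and
put $N^\circ=N\setminus\{a\}$.

The basis elements belonging to $N$ are the sets $N^\circ\cup F'$ with
$F'\in K(\bfc-N^\circ,W\setminus N)$. By the uniqueness of $N$, removing an
element of $N^\circ$ from such a set gives zero in the quotient. The quotient is
therefore a direct sum over the minimal nonfaces $N$ containing $a$, and
\[
\rH_i(K)\simeq\bigoplus_N\rH_{i-|N|+1}\bigl(K(\bfc-N^\circ,W\setminus N)\bigr).
\]
(For independence complexes of graphs, this is the familiar splitting at a
simplicial vertex; see \cite{En}.)

Start with $K(\bfb,\supp\bfb)$ and iterate until $W$ is empty. At that point the
complex is $\{\emptyset\}$, with homology $\ints$ in degree $-1$. We obtain one
copy of $\ints$ for each admissible partition $N_1,\dots,N_r$, in degree
$\sum_k(|N_k|-1)-1=|\supp\bfb|-r-1$. By \eqref{eq:koszul}, this proves the
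assertions about Tor and the Betti numbers.

Woodroofe \cite{Wo} calls an element \emph{simplicial} if it has the property
proved for $a$ in Lemma~\ref{lem:elimination}. He shows
\cite[Theorem~1.1]{Wo} that a complex is shellable if every complex obtained
from it by restrictions and links, on a nonempty ground set, has a simplicial
element. By the lemma, this applies to $K^\bfb(J)$.
\end{proof}

Finally, we explain why Theorem~\ref{thm:main} needs both the shift and the
additional variables.

\begin{proposition}\label{prop:necessary}
Let $J=\langle u,v\rangle\subseteq S$. Then $\beta^\ell_{i,\bfb}(J)$ is
independent of $\ell$ for $i\le2$. If $n\le6$, it is independent of $\ell$ for
all $i$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:principal}, $K=K^\bfb(J)$ is a union $K_1\cup K_2$ of two
complexes, each shellable or void. Let $K'_i$ be the subcomplex generated by the
triangles of $K_i$. Shellable complexes are sequentially Cohen--Macaulay over
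$\ints$ (see \cite[Section~2.3]{Wo}), so $H_1(K'_i)=0$. By the Mayer--Vietoris
sequence, $H_1(K'_1\cup K'_2)$ embeds in the free group $H_0(K'_1\cap K'_2)$.
The $2$-skeleton of $K$ is obtained from $K'_1\cup K'_2$ by adding vertices and
edges, so $H_1(K)$ is free. The groups $\rH_{-1}(K)$ and $\rH_0(K)$ are always
free, and the first assertion follows from \eqref{eq:koszul}.

By Alexander duality, the torsion of $\rH_i(K)$ is that of
$\rH_{n-i-4}(K^\vee)$, where $K^\vee$ is the dual complex on $[n]$. If $n\le6$
and $i\ge2$, then $n-i-4\le0$, so this group is free.
\end{proof}

The Stanley--Reisner ideal $I$ of the six-vertex real projective plane lives in
six variables, and $\beta^\ell_{2,(1,\dots,1)}(I)$ is nonzero exactly when
$\charact\ell=2$. For this ideal, the conclusion of Theorem~\ref{thm:main}
therefore cannot hold with $s=0$ or with $S'=S$. By
Theorem~\ref{thm:principal}, it cannot hold with a single Borel generator,
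whatever the ring and the shift.

\end{document}
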